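\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\subjclass[2020]{Primary: 53E10; Secondary: 53C42, 35B50.}
\keywords{Mean curvature flow, translating soliton, uniform 2-convexity, strict convexity, Omori--Yau maximum principle.}

\begin{document}

\title[Strict convexity of 2-convex translators]
{A short proof of the strict convexity of uniformly 2-convex translating solitons in $\R^{n+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Spruck and Sun that a complete immersed two-sided uniformly 2-convex translating soliton in $\R^{n+1}$, $n\geq 3$, is locally strictly convex. One explicit bounded subsolution replaces both the compactness argument of the earlier proofs and the appeal to Hamilton's theorem on pinched hypersurfaces.
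\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $e$ be a unit vector in $\R^{n+1}$, and let $\Sigma^n$ be an immersed hypersurface with unit normal $\nu$ and mean curvature vector $H\nu$. The translates $\Sigma+te$ move by mean curvature exactly when
\begin{equation}\label{eq:trans}
H=\langle \nu,e\rangle ,
\end{equation}
and $\Sigma$ is then called a \emph{translating soliton}, or \emph{translator}. Translators arise as blow-up limits at type II singularities of the flow. A basic step in classifying those with $H>0$ is to decide whether they are convex.

For $n=2$, Spruck and Xiao \cite{SX} showed that every complete two-sided translator with $H>0$ is convex; see also the exposition in \cite{HIMW}. Bourni, Langford and Tinaglia \cite{BLT} extended their argument to translators of any dimension with bounded curvature and at most two distinct principal curvatures. Some hypothesis beyond $H>0$ is needed in high dimensions, where D\'avila, del Pino and Wei \cite{DPW} have constructed nonconvex entire translating graphs.

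Write $\kappa_1\leq\dots\leq\kappa_n$ for the principal curvatures. We call $\Sigma$ \emph{uniformly 2-convex} if
\begin{equation}\label{eq:2conv}
H>0\quad\text{and}\quad \kappa_1+\kappa_2\geq\beta H
\end{equation}
for some constant $\beta>0$. Our aim is a simple proof of the following result.

\begin{theorem}[Spruck and Sun \cite{SS}]\label{thm:main}
Let $n\geq3$, and let $\Sigma^n\subset\R^{n+1}$ be a complete immersed two-sided translator that is uniformly 2-convex. Then $\kappa_1>0$ everywhere, that is, $\Sigma$ is locally strictly convex.
\end{theorem}

This is the main step in their characterization of the bowl soliton among uniformly 2-convex entire translators \cite[Corollary 1.2]{SS}.

The proof in \cite{SS} rests on a recursively defined smooth approximation of $\kappa_1$. Xie and Yu \cite{XY}, whose work is the closest to ours, removed this approximation by using smooth principal frames on a dense open set. They obtained $\kappa_1\geq0$ assuming only $\kappa_1+\kappa_2>0$. Both papers follow the plan of \cite{SX}. A negative interior minimum of a curvature ratio is excluded first. A minimizing sequence going to infinity is then analyzed, and a smooth limit of translates of $\Sigma$ reduces the problem to the interior case. To pass from $\kappa_1\geq0$ to $\kappa_1>0$, Spruck and Sun split off a line and invoke Hamilton's theorem \cite{Ham94} that complete strictly convex pinched hypersurfaces are compact. There are also integral convexity estimates for ancient flows \cite{LNZ,Cheng}, but these assume entropy or area bounds.

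The proof below needs no principal frames, no limits of hypersurfaces and no theorem on pinched hypersurfaces. The new ingredient is the bounded function
\[
u=\frac{2n}{\beta^2}\,\frac{|A|^2}{H^2}-H ,
\]
where $A$ is the second fundamental form. For the operator $\cL$ that annihilates $A/H$, it satisfies
\[
\cL u\geq 2|\nabla\log H|^2+\frac{H^3}{n}.
\]
Subtracting small multiples of $u$ from a truncation of $\kappa_1/H$ produces a minimizing sequence along which $H\to0$ and $\nabla\log H\to0$. This one sequence gives both convexity and strict convexity. Besides standard identities, we use only the Omori--Yau maximum principle and the scalar strong maximum principle.

The other ingredients are known. Applying the Omori--Yau principle to a truncated curvature ratio, together with the formula for $\nabla H$, is the idea of \cite{SX}. Forms of Lemma \ref{lem:phi} appear in \cite{HIMW,XY}. The quotient $|A|^2/H^2$ was studied on translators in \cite{MSS}. Lower bounds such as \eqref{eq:grad} go back to Huisken \cite{Hu} and, under 2-convexity, to Huisken and Sinestrari \cite{HS}. The proof that the kernel of $A$ is parallel is a scalar case of Hamilton's strong maximum principle \cite{Ham86}. A different perturbation of $\kappa_1/H$ is used for self-expanders in \cite{Xie}.

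In section \ref{sec:functions} we derive the two differential inequalities that we need. In section \ref{sec:proof} we prove Theorem \ref{thm:main}, and we remark that the argument also recovers the translator theorem of \cite{XY}.

\section{A subsolution and a supersolution}\label{sec:functions}

Let $\Sigma$ be as in Theorem \ref{thm:main}. We may assume that it is connected. Denote by $D$ the Euclidean derivative, and regard $A=-D\nu$ as a self-adjoint endomorphism of $T\Sigma$. The tangential part of $e$ is
\[
V=e-H\nu,\qquad |V|^2=1-H^2 .
\]
In particular $0<H\leq1$. Differentiation gives $\nabla H=-AV$ and $\nabla V=HA$, so $\nabla^2H=-\nabla_VA-HA^2$ by the Codazzi equations. Simons' identity $\Delta A=\nabla^2H+HA^2-|A|^2A$ and its trace therefore take the familiar form
\begin{equation}\label{eq:simons}
\Delta A+\nabla_VA+|A|^2A=0,\qquad \Delta H+\nabla_VH+|A|^2H=0 .
\end{equation}
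Put
\[
S=\frac AH,\qquad W=\frac{\nabla H}{H}=-SV,\qquad \cL=\Delta+\nabla_{V+2W}.
\]
Substituting $A=HS$ in \eqref{eq:simons}, we obtain
\begin{equation}\label{eq:LS}
\cL S=0,\qquad \cL H=2H|W|^2-H|A|^2 .
\end{equation}
The eigenvalues $\lambda_i=\kappa_i/H$ of $S$ add up to $1$, and $\lambda_1+\lambda_2\geq\beta$. Since $n\geq3$, it follows that
\begin{equation}\label{eq:eig}
|\lambda_1|\leq\lambda_2\leq\dots\leq\lambda_n\leq1-\beta,\qquad \lambda_2\geq\frac\beta2 .
\end{equation}

\begin{define}
Fix a smooth concave function $\chi:\R\to\R$ that equals $t$ for $t\leq0$ and is constant for $t\geq\beta/4$. Set
\[
u=\frac{2n}{\beta^2}|S|^2-H,\qquad \phi=\chi(\lambda_1).
\]
\end{define}

Both functions are bounded, by \eqref{eq:eig}. Note that $\chi'\geq0$ and that $\chi(t)$ has the same sign as $t$.

\begin{lemma}\label{lem:u}
We have $\cL u\geq 2|W|^2+H^3/n$ on $\Sigma$.
\end{lemma}

\begin{proof}
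The traced Codazzi equation $\dv(HS)=\nabla H$ says that $\dv S=(I-S)W$. By \eqref{eq:eig}, the eigenvalues of $I-S$ are at least $\beta$. Hence
\begin{equation}\label{eq:grad}
n|\nabla S|^2\geq|\dv S|^2\geq\beta^2|W|^2 .
\end{equation}
Now \eqref{eq:LS}, together with $H\leq1$ and $|A|^2\geq H^2/n$, gives
\[
\cL u=\frac{4n}{\beta^2}|\nabla S|^2-2H|W|^2+H|A|^2\geq 2|W|^2+\frac{H^3}n .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:phi}
On the open set $\{\lambda_1<\beta/2\}$, the function $\lambda_1$ is smooth, it locally has a smooth unit eigenvector field $\tau$, and
\begin{equation}\label{eq:Llambda}
\cL\lambda_1\leq-2(\lambda_2-\lambda_1)|\nabla\tau|^2 .
\end{equation}
Consequently $\phi$ is smooth and $\cL\phi\leq0$ on all of $\Sigma$.
\end{lemma}

\begin{proof}
On this set $\lambda_1$ is a simple eigenvalue by \eqref{eq:eig}, so the implicit function theorem gives the smoothness of $\lambda_1$ and $\tau$. Let $T=S-\lambda_1I$. Then
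\[
T\tau=0,\qquad (\nabla_iT)\tau=-T\nabla_i\tau,\qquad \cL T=-(\cL\lambda_1)I ,
\]
where $i$ refers to any orthonormal basis. Since $T$ and $\nabla_iT$ are self-adjoint,
\begin{align*}
0=\langle\cL(T\tau),\tau\rangle
&=-\cL\lambda_1+2\sum_i\langle\nabla_i\tau,(\nabla_iT)\tau\rangle+\langle\cL\tau,T\tau\rangle\\
&=-\cL\lambda_1-2\sum_i\langle T\nabla_i\tau,\nabla_i\tau\rangle .
\end{align*}
This proves \eqref{eq:Llambda}, because $\nabla_i\tau\perp\tau$ and $T\geq\lambda_2-\lambda_1$ on $\tau^\perp$. Thus $\cL\phi=\chi'\cL\lambda_1+\chi''|\nabla\lambda_1|^2\leq0$ on $\{\lambda_1<\beta/2\}$. On the open set $\{\lambda_1>\beta/4\}$ the function $\phi$ is constant, and the two sets cover $\Sigma$.
\end{proof}

\section{Strict convexity}\label{sec:proof}

The Omori--Yau maximum principle \cite{Om,Yau} states the following. Let $f$ be a smooth function, bounded below, on a complete Riemannian manifold whose Ricci curvature is bounded below. Then for each $\varepsilon>0$ there is a point at which
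\[
f<\inf f+\varepsilon,\qquad |\nabla f|<\varepsilon,\qquad \Delta f>-\varepsilon .
\]
By \eqref{eq:eig} we have $|A|\leq\sqrt n$, so the Gauss equation shows that the principle applies to $\Sigma$. Since $|V+2W|\leq3$, we may replace $\Delta$ by $\cL$ in its statement.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first choose a good minimizing sequence for $\phi$.

\begin{claim}\label{cl:seq}
There are points $P_k\in\Sigma$ such that, as $k\to\infty$,
\[
\phi(P_k)\to\inf_\Sigma\phi,\qquad |W|(P_k)\to0,\qquad V(P_k)\to e .
\]
\end{claim}

Apply the Omori--Yau principle to $f_k=\phi-u/k$ with $\varepsilon=k^{-2}$, and call the resulting point $P_k$. As $u$ is bounded, $\phi(P_k)\to\inf\phi$. By Lemmas \ref{lem:u} and \ref{lem:phi}, at $P_k$ we have
\[
2|W|^2+\frac{H^3}n\leq\cL u=k(\cL\phi-\cL f_k)<\frac1k .
\]
So $W$ and $H$ tend to zero along $P_k$, and $V=e-H\nu$ tends to $e$. This proves the claim.

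\begin{claim}\label{cl:convex}
We have $\kappa_1\geq0$ on $\Sigma$.
\end{claim}

By \eqref{eq:eig}, $|\lambda_1|\,|V|\leq|SV|=|W|$. Claim \ref{cl:seq} therefore gives $\lambda_1(P_k)\to0$, and so $\inf\phi=\chi(0)=0$. The claim follows, since $\phi$ has the sign of $\kappa_1$.

\smallskip
Finally, suppose that $\kappa_1=0$ at some point. There the supersolution $\phi$ attains its minimum, so $\phi\equiv0$ by the strong maximum principle \cite[Theorem 3.5]{GT}. Thus $\lambda_1\equiv0$, and \eqref{eq:Llambda} gives $\nabla\tau=0$. As $A\tau=0$ too, for every tangent vector $X$ we get
\[
D_X\tau=\nabla_X\tau+\langle A\tau,X\rangle\nu=0 .
\]
Hence the kernel of $S$ is one fixed line $\ell$ through the origin of $\R^{n+1}$, tangent to $\Sigma$ at every point. The other eigenvalues of $S$ are at least $\beta/2$, so
\[
\frac\beta2\dist(V,\ell)\leq|SV|=|W| .
\]
Evaluating at $P_k$ and using Claim \ref{cl:seq}, we find that $e\in\ell$. But then $H=\langle\nu,e\rangle\equiv0$, contrary to \eqref{eq:2conv}. Therefore $\kappa_1>0$ everywhere.
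\end{proof}

\begin{remark}
The same argument proves $\kappa_1\geq0$ when \eqref{eq:2conv} is weakened to $H>0$ and $\kappa_1+\kappa_2\geq0$. This result is due to Xie and Yu \cite{XY}; see \cite{Xie} for the non-strict hypothesis.

In this case we still have $|\lambda_1|\leq\lambda_2\leq\dots\leq\lambda_n\leq1$. Suppose that $m=\inf\lambda_1<0$, and let $U=\{\lambda_1<m/2\}$. On $U$ the eigenvalue $\lambda_1$ is simple, and $|\lambda_i|>|m|/2$ for all $i$. In an orthonormal eigenbasis at a point, the Codazzi equations give
\[
\lambda_iW_j=\nabla_iS_{ij}-\nabla_jS_{ii}\qquad(i\neq j,\ \text{no summation}).
\]
Hence $n|\nabla S|^2\geq(m/4)^2|W|^2$ on $U$, and Lemma \ref{lem:u} holds on $U$ if $u$ is defined with $\beta=|m|/4$. Choose $\chi$ smooth and concave, equal to $t$ for $t\leq3m/4$ and constant for $t\geq2m/3$. As in Lemma \ref{lem:phi}, $\phi$ is smooth and $\cL\phi\leq0$. The points $P_k$ satisfy $\phi(P_k)\to m$, so they lie in $U$ for large $k$. As before we conclude that $\lambda_1(P_k)\to0$, which is impossible in $U$.
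\end{remark}

\end{document}
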